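\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\osc}{osc}
\newcommand{\proofstart}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\Large\bf Sharp thresholds and convergence to the plateau distribution
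for the excitatory NNLIF neuron model with synaptic delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Nonlinear Noisy Leaky Integrate and Fire (NNLIF) model, a synaptic delay
prevents excitatory networks from blowing up. The long time behavior of the
resulting global solutions was known only for weak connectivity. This article
treats every delay $D>0$, with no smallness condition on the connectivity $b$ or
on the data, in an explicit range of reset and threshold potentials that contains
the usual benchmark $V_R=1$, $V_F=2$. We first prove that all solutions converge
to a steady state if and only if $b\le V_F-V_R$, and that the activity of all
solutions grows like $(b/(V_F-V_R))^{t/D}$ as soon as no steady state exists.
Secondly, we prove that in the latter case the density converges to the uniform
distribution on $[V_R,V_F]$, the plateau seen in simulations. This establishes two
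conjectures of C\'aceres, Ca\~nizo and Ramos-Lora for the delayed model in that
range. We also construct synchronized solutions which show that the conjectured
picture fails for some other parameters. The proofs rest on a comparison principle
obtained by folding the voltage axis, and on the interpretation of the delayed
feedback as an expanding map of a phase.
\end{abstract}

\noindent{\bf AMS Class. No}: 35K60, 35B40, 35Q84, 92B20

\section{Introduction}

Mean-field models replace a large network of spiking neurons by one evolution
equation for a probability density. A central purpose of these models is to
predict, from the strength of the connections, whether the network settles down,
synchronizes, or increases its activity without bound. We study this question for
the Nonlinear Noisy Leaky Integrate and Fire (NNLIF) model of Brunel and Hakim
\cite{BH,Br}; see \cite{CR} for a survey. A neuron fires when its voltage reaches
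a threshold $V_F$, and then restarts from a value $V_R<V_F$. The density
$\rho(\cdot,t)$ of the voltages solves
\begin{equation}\label{nnlif}
\partial_t\rho+\partial_v\big[(-v+\mu(t))\rho\big]-a\,\partial_{vv}\rho
=N(t)\,\delta_{V_R},\qquad v\le V_F,
\end{equation}
where the firing rate $N$ and the input $\mu$ are
\begin{equation}\label{rate}
N(t)=-a\,\partial_v\rho(V_F,t),\qquad \mu(t)=bN(t-D),
\end{equation}
and the boundary and initial conditions are
\begin{equation}\label{data}
\rho(V_F,t)=\rho(-\infty,t)=0,\qquad \rho(\cdot,0)=\rho^0,\qquad
N=N^0\ \text{ on }[-D,0].
\end{equation}
Here $a>0$ measures the noise, $D$ is the synaptic delay and $b$ is the
connectivity parameter. The network is excitatory if $b>0$ and inhibitory if
$b<0$. A constant external input can be absorbed in $V_R$ and $V_F$. Dividing
$v$, $V_R$, $V_F$ and $b$ by $\sqrt a$, we assume that $a=1$, except in Section
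\ref{sec:sync}. We write
\[
L=V_F-V_R,\qquad \ell=\frac L2,\qquad c=\frac{V_R+V_F}2,\qquad k=\frac bL .
\]

Without delay, excitatory networks can blow up in finite time \cite{CCP,CGGS}, and
they always do so if $b$ is large \cite{RS}. Convergence to the steady state for
small $|b|$ was obtained by entropy methods in \cite{CCP,CPSS}, and it has recently
been proved for every $b<0$ when $D=0$ \cite{Bh}. Oscillations in delayed
inhibitory networks are studied in \cite{IRSS,RiS}.

For $D>0$, C\'aceres, Roux, Salort and Schneider \cite{CRSS} proved that classical
solutions are global for every $b$ (see \cite{DIRT2} for the stochastic
counterpart). They obtained convergence when $b>0$ is small in terms of the delay
and of the data, and they excluded periodic solutions when $V_F\le0$ and $b>L$.
They left open the question of multistability, and the growth of the firing rate
that simulations show for large $b$ \cite{CS}. C\'aceres and Ramos-Lora \cite{CRL}
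then observed numerically that this growth comes with convergence of $\rho$ to the
\emph{plateau distribution} $L^{-1}\one_{[V_R,V_F]}$; a formal explanation for large
delays is given in \cite{CCR2}. In \cite{CCR}, C\'aceres, Ca\~nizo and Ramos-Lora
gave criteria for linear stability, and proved nonlinear stability for small $|b|$
and any delay. On the basis of computations with $V_R=1$, $V_F=2$, they also
listed the expected global behavior \cite[Section 1, items 1--3]{CCR}. For $D>0$
and $b>0$, with $b_e$ the largest connectivity that admits a steady state, it is
the following.
\begin{itemize}
\item[(C1)] If $b>b_e$, solutions converge to the plateau distribution.
\item[(C2)] If $L<b<b_e$, there are two steady states. The lower one is stable, the
higher one is unstable, and solutions converge to the lower one or to the plateau.
\item[(C3)] If $0<b<L$, solutions converge to the unique steady state.
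\end{itemize}
To our knowledge, no solution had been proved to converge to the plateau, and
convergence to a steady state with $D>0$ was known only for weak excitation.

In the present paper $b>0$ and $D>0$ are arbitrary. Our main hypothesis is that the
reset and the threshold lie sufficiently far above the resting potential:
\begin{equation}\label{H}
V_R\ge1,\qquad V_R+V_F\ge3. \tag{H}
\end{equation}
Under \eqref{H} we prove the following results.
\begin{itemize}
\item For $b\le L$, every solution converges exponentially fast to the steady state
(Theorem \ref{th:conv}).
\item For $L<b<b_e$, there are exactly two steady states. The lower one attracts a
neighborhood that does not depend on $D$, and it coexists with solutions whose
activity grows like $k^{t/D}$ (Theorem \ref{th:bistable}).
\item For $b>b_e$, the activity of every solution grows like $k^{t/D}$ (Theorem
\ref{th:runaway}). If moreover $L\le1$, every solution converges to the plateau
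(Theorem \ref{th:main}).
\end{itemize}
Thus (C1) and (C3) are true in a range of parameters that includes $V_R=1$,
$V_F=2$. Without any hypothesis on $V_R<V_F$, we prove that all solutions converge
to the plateau when $b$ exceeds a constant independent of the delay and of the data.
On the other hand, we show that (C3) is false for some $V_R<0$, and that the
alternative in (C2) is false for some parameters satisfying \eqref{H}.

\medskip

The paper is organized as follows. In the second section we pass to a frame that
moves with the filtered input, and we count the steady states. The third section
contains the first main tool. Because of the reset, a higher voltage now may mean
a lower voltage later, so the usual stochastic order is not preserved. We fold the
voltage axis at the midpoint $c$, which sends the reset onto the threshold, and we
obtain a cooperative parabolic system. It allows us to compare any solution with
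the stationary solution for a constant input. In the fourth section we close the
feedback loop on upper and lower limits, as is customary for monotone control
systems \cite{ES}, and we find the two thresholds $L$ and $b_e$. The fifth section
is devoted to the plateau. A large activity is not enough to produce it: a strong
input rotates the voltages on a circle of length $L$, and the leak averages out
only if the angle of rotation becomes equidistributed. We prove that the angles at
times $t$ and $t+D$ are related by an expanding map, and we adapt the classical
shadowing and distortion arguments for such maps (see \cite{LY} for the underlying
ergodic theory). The sixth section gives the counterexamples. The appendix collects
estimates on the Mills ratio and on the heat kernel of the circle.

\section{The equivalent problem in a moving frame}

Throughout the paper, $\rho^0$ is a continuous probability density that vanishes at
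$V_F$, is of class $C^1$ on $(-\infty,V_R]$ and on $[V_R,V_F]$, and decays at
$-\infty$, together with its derivative, faster than any power. The function
$N^0\ge0$ is continuous, with $N^0(0)=-\partial_v\rho^0(V_F)$. By
\cite[Sections 3 and 4]{CRSS}, problem \eqref{nnlif}--\eqref{data} has a unique
global classical solution. The functions $\rho$ and $N$ are continuous and
nonnegative, $\rho$ is of class $C^{2,1}$ away from $V_R$, and it keeps mass one and
fast decay, locally uniformly in time. This is what we mean by a \emph{solution}.
We use freely the maximum principle and the local and boundary estimates for linear
parabolic equations \cite{Li}. Constants $C$ may depend on the parameters and on
the solution, unless stated otherwise.

\subsection{Change of variables and a priori properties}

We define the \emph{filtered input} $m\ge0$ by
\[
m'=-m+\mu,
\]
with $m(0)=0$ unless another value is specified. The limits
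\[
m_*=\liminf_{t\to\infty}m(t),\qquad m^*=\limsup_{t\to\infty}m(t)
\]
do not depend on $m(0)$. We extend $\rho$ by zero above $V_F$ and set
$p(x,t)=\rho(x+m(t),t)$. Up to a dilation, this is the change of variables of
\cite{CGGS,CRSS}; it is used in this form in \cite{Bh}. In the sense of
distributions on the whole line,
\begin{equation}\label{p}
\partial_tp=\partial_{xx}p+\partial_x(xp)
+N(t)\big(\delta_{V_R-m(t)}-\delta_{V_F-m(t)}\big).
\end{equation}
We also set
\[
\bar v(t)=\int v\rho\,dv,\qquad
A(t)=-\frac1L\int xp\,dx=\frac{m(t)-\bar v(t)}L,\qquad
\Phi(t)=\int_0^t\mu(s)\,ds .
\]

\begin{lemma}[A priori properties]\label{lem:apriori}
Every solution has the following properties.
\begin{enumerate}
\item $A'+A=N$ and, with $e_0=m(D)-bA(0)$, for $0\le s\le t$,
\begin{align}
m(t+D)&=bA(t)+e_0e^{-t},\label{loop}\\
\Phi(t+D)-\Phi(s+D)&=k\Big[\Phi(t)-\Phi(s)-\bar v(t)+\bar v(s)
-\int_s^t\bar v\Big].\label{phase}
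\end{align}
\item $\sup_{t\ge0}\int v^4\rho(v,t)\,dv<\infty$.
\item If $b>L$, there is a locally finite measure $\nu\ge0$ on $[0,\infty)$, without
atoms, such that for $0\le t-s\le D$,
\begin{equation}\label{nu}
\nu([s+D,t+D])=k\,\nu([s,t]),\qquad |\Phi(t)-\Phi(s)-\nu([s,t])|\le C .
\end{equation}
\end{enumerate}
\end{lemma}
\proofstart
Testing \eqref{nnlif} against $v$ gives $\bar v'=\mu-\bar v-LN$. This yields
$A'+A=N$ and \eqref{phase}. The functions $m(t+D)$ and $bA(t)$ solve the same linear
equation, whence \eqref{loop}. Let $v_0=\min(0,V_R)$. Since $\mu\ge0$, the moment
$Q=\int(v_0-v)_+^4\rho$ satisfies $Q'\le12\sqrt Q-4Q$, which proves the second
point. In particular $\bar v$ is bounded. By \eqref{phase}, the sequence
$k^{-n}\big(\Phi(t+nD)-\Phi(s+nD)\big)$ has increments $O(k^{-n})$, uniformly for
$0\le t-s\le D$. Its limit defines $\nu([s,t])$.
\qed

\begin{definition}
For $b>L$, we say that a solution \emph{runs away} if $m$ is unbounded.
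\end{definition}
By \eqref{nu}, a solution runs away if and only if $\nu\ne0$. In that case
\begin{equation}\label{growth}
\int_t^{t+D}N(s)\,ds=k^{t/D}g(t)+O(1),
\end{equation}
where $g(t)=k^{-t/D}\nu([t,t+D])/L$ is continuous, positive and $D$-periodic.

\subsection{Steady states}

For a constant input $\mu\equiv\lambda$, the stationary probability density and its
firing rate $f(\lambda)$ are given by \cite{CCP}
\[
\rho_\lambda(v)=f(\lambda)\,e^{-\frac{(v-\lambda)^2}2}
\int_{\max(v,V_R)}^{V_F}e^{\frac{(y-\lambda)^2}2}dy,\qquad
\frac1{f(\lambda)}=\int_{V_R}^{V_F}R(v-\lambda)\,dv
=\int_0^\infty e^{-\lambda s}w(s)\,ds,
\]
where
\[
R(x)=\int_0^\infty e^{sx-s^2/2}ds,\qquad
w(s)=L\,e^{cs-s^2/2}\,\frac{\sinh\ell s}{\ell s}.
\]
These are the pseudo-equilibria of \cite{CCR2}. We set
$p_\lambda=\rho_\lambda(\cdot+\lambda)$, so that $\int xp_\lambda=-Lf(\lambda)$. The
steady states of the nonlinear problem are the $\rho_\lambda$ for which
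\[
\cB(\lambda):=\lambda/f(\lambda)=b .
\]

\begin{lemma}[Number of steady states]\label{lem:steady}
Let $c>0$. There is $\lambda_e>0$ such that $\cB'>0$ on $(0,\lambda_e)$ and $\cB'<0$
on $(\lambda_e,\infty)$. Moreover $\cB(0)=0$ and $\cB(+\infty)=L$.
\end{lemma}
\proofstart
The function $w'/w=c-s+\ell\coth(\ell s)-1/s$ is concave, by the inequality
$(\sinh x/x)^3\ge\cosh x$. It tends to $c>0$ at $0$ and to $-\infty$ at $+\infty$.
Hence $w$ first increases from $w(0)=L$, and then decreases to $0$. By Laguerre's
rule \cite[Part V]{PS}, the number of real zeros of a Laplace transform, counted
with multiplicity, is at most the number of sign changes of the function. Thus
\[
\cB(\lambda)-b=\lambda\int_0^\infty e^{-\lambda s}(w(s)-b)\,ds
\]
has at most one positive zero if $b\le L$, and at most two if $b>L$. Since
$\cB(\lambda)=L+Lc/\lambda+O(\lambda^{-2})$ at infinity, $\cB$ attains a maximum
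larger than $L$ at some $\lambda_e$. Each value between $L$ and the maximum is taken
on both sides of $\lambda_e$. Another critical point would therefore contradict the
count of zeros.
\qed

Consequently $b_e=\cB(\lambda_e)$. For $0<b<b_e$ there is a \emph{lower} steady
state, with input $\lambda_-<\lambda_e$. For $L<b<b_e$ there is exactly one more,
with input $\lambda_+>\lambda_e$. We put $\lambda_+=+\infty$ if $b\le L$. At a steady
state $bf'=1-f\cB'$, so that
\begin{equation}\label{gain}
0<bf'(\lambda_-)<1,\qquad\text{and}\qquad bf'(\lambda_+)>1\ \text{ if }L<b<b_e .
\end{equation}

\section{Comparison with constant inputs}

In this section we show that one-sided bounds on $m$ give one-sided bounds on $A$.
No bound on $\mu$ itself is required. This matters because the firing rate may be
highly concentrated in time.

\subsection{Folding the voltage axis}

Fix a level $\lambda$ and a folding point $z$, in one of the two cases
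\[
\text{(a)}\quad z=c\ \text{ and }\ \lambda\le c,\qquad\qquad
\text{(b)}\quad c\le z<V_F\ \text{ and }\ \lambda\ge z .
\]
Let $\gamma=\lambda-z$, $\gamma_\pm=\max(\pm\gamma,0)$ and $l=V_F-z\in(0,\ell]$. We
define
\[
P(y,t)=p(y-\gamma,t),\qquad H(r,t)=\int_{-r}^rP(y,t)\,dy\quad(r\ge0).
\]
In the variable $y$, the threshold is at $y_F(t)=l+\lambda-m(t)$. By \eqref{p},
\begin{align}
\partial_tP&=\partial_{yy}P+\partial_y\big((y-\gamma)P\big)
+N\big(\delta_{y_F-L}-\delta_{y_F}\big),\label{eqP}\\
\partial_tH&=\partial_{rr}H+(r+\gamma)\partial_rH-2\gamma P(r,t)
+N\big(\one_{|y_F-L|<r}-\one_{|y_F|<r}\big).\label{eqH}
\end{align}
The key observation is that the last term of \eqref{eqH} is nonpositive when
$y_F\le\ell$, and nonnegative when $y_F\ge\ell$.

We compare $(H,P)$, for $r\ge0$, with a stationary pair $(H_0,P_0)$. In case (a) we
take $P_0(y)=\rho_\lambda(y+c)$ and $H_0(r)=\int_{-r}^rP_0$. In case (b) we take
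\begin{equation}\label{psi}
H_0(r)=\frac1{R(-\gamma)}\int_0^re^{-\gamma s-s^2/2}ds,\qquad
P_0(r)=\frac{\psi(r)}{2R(-\gamma)},\qquad
\psi(r)=\frac{\int_0^{(l-r)_+}e^{s^2/2+sr-\gamma s}ds}
{\int_0^le^{s^2/2-\gamma s}ds}.
\end{equation}
In both cases $H_0(0)=0$, $H_0(\infty)=1$, $H_0'(0)=2P_0(0)$, $P_0=0$ on
$[l,\infty)$, and
\begin{equation}\label{stat}
H_0''+(r+\gamma)H_0'+2\gamma_-P_0=0\ \text{ on }(0,\infty),\qquad
P_0''+\big((r-\gamma)P_0\big)'=0\ \text{ on }(0,l).
\end{equation}
With the weight $\omega(r)=\int_0^re^{-\gamma_+s}ds$, we introduce
\[
\cE^\pm_\lambda(t)=\int_0^\infty\big[\pm(H-H_0)\big]_+\,dr
+2\int_0^\infty\omega(r)\big[\pm(P-P_0)\big]_+\,dr .
\]

\begin{theorem}[Comparison principle]\label{th:comp}
Let $\kappa=e^{-\gamma_+l}$, so that $\kappa=1$ in case (a).
\begin{enumerate}
\item In both cases, if $m\ge\lambda$ on $[t_0,t]$, then
$\cE_\lambda^+(t)\le e^{-\kappa(t-t_0)}\cE_\lambda^+(t_0)$.
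\item In case (a), if $m\le\lambda$ on $[t_0,t]$, then
$\cE_\lambda^-(t)\le e^{-(t-t_0)}\cE_\lambda^-(t_0)$.
\end{enumerate}
\end{theorem}
\proofstart
Let $(h,q)=\pm(H-H_0,P-P_0)$, with the sign $+$ in the first situation and $-$ in
the second. In the first situation $y_F\le l\le\ell$. The last term of \eqref{eqH} is
then nonpositive, the source of \eqref{eqP} lies in $y<0$, and $P=0$ on
$[l,\infty)$. In the second situation $y_F\ge l=\ell$. The last term of \eqref{eqH}
is then nonnegative, and the sink of \eqref{eqP} lies outside $(0,l)$. In case (b) we
also discard the term $-2\gamma P\le0$. By \eqref{stat}, we always obtain
\begin{align*}
\partial_th&\le\partial_{rr}h+(r+\gamma)\partial_rh+2\gamma_-q_+
&&\text{for }r>0,\\
\partial_tq&\le\partial_{rr}q+\partial_r\big((r-\gamma)q\big)
&&\text{for }0<r<l,
\end{align*}
in the sense of distributions, together with
\[
q\le0\ \text{ for }r\ge l,\qquad h(0,t)=0,\qquad \partial_rh(0,t)=2q(0,t).
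\]
The functions $h$, $\partial_rh$ and $q$ are continuous. By Kato's inequality, $h_+$
and $q_+$ satisfy the same differential inequalities. For $q_+$ this holds on all of
$r>0$, because $(q-\delta)_+$ vanishes near $[l,\infty)$ for each $\delta>0$.

We test the inequality for $h_+$ against $\min((r-\delta)_+/\eps,1)$, and let first
$\delta$ and then $\eps$ tend to zero. Since $h_+(\eps,t)/\eps\to2q_+(0,t)$, we get
\[
\frac d{dt}\int_0^\infty h_+\le-2q_+(0,t)-\int_0^\infty h_+
+2\gamma_-\int_0^lq_+ .
\]
Next we test the inequality for $q_+$ against $\omega((r-\delta)_+)$ and let
$\delta\to0$. Since $\omega'(0)=1$ and $\omega''+\gamma\omega'=-\gamma_-$,
\[
\frac d{dt}\int_0^l\omega q_+\le q_+(0,t)-\gamma_-\int_0^lq_+
-\int_0^lr\omega'q_+ .
\]
Adding twice this inequality to the previous one, the boundary terms and the terms
containing $\gamma_-$ cancel. Finally $r\omega'\ge\kappa\omega$ on $[0,l]$, and
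Gronwall's lemma concludes the proof.
\qed

\subsection{Control over the filtered firing rate}

The identity $y=-|y|+2y_+$ gives
\begin{equation}\label{mean}
LA=\gamma+\int_0^\infty(1-H)\,dr-2\int_0^\infty rP\,dr .
\end{equation}
In case (a) we have $\omega(r)=r$, and therefore, at every time,
\begin{equation}\label{Abound}
-\cE_\lambda^+(t)\le L\big(A(t)-f(\lambda)\big)\le\cE_\lambda^-(t).
\end{equation}

\begin{corollary}\label{cor:comp}
Let $\lambda\le c$. If $m\ge\lambda$ for large times, then $m_*\ge bf(\lambda)$. If
$m\le\lambda$ for large times, then $m^*\le bf(\lambda)$. In case (b), if
$m\ge\lambda$ for large times, then
\begin{equation}\label{caseb}
m_*\ge k\,\frac{1-\Omega}{R(-\gamma)},\qquad\text{where}\quad
\Omega=\int_0^lr\psi(r)\,dr .
\end{equation}
\end{corollary}
\proofstart
The first two statements follow from Theorem \ref{th:comp}, \eqref{Abound} and
\eqref{loop}. In case (b) we have $\int_0^\infty(1-H_0)=1/R(-\gamma)-\gamma$, and
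$r\le\omega(r)/\kappa$ on $[0,l]$. Thus \eqref{mean} gives
$LA\ge(1-\Omega)/R(-\gamma)-\cE_\lambda^+/\kappa$ whenever $m\ge\lambda$, and we
conclude in the same way.
\qed

Above the level $c$, a cruder upper bound will be enough.

\begin{lemma}\label{lem:upper}
If $\lambda\ge0$ and $m\le\lambda$ on $[t_0,t]$, then
$LA(t)\le1/R(V_R-\lambda)+C(t_0)e^{-t}$, where $C(t_0)$ does not depend on $\lambda$
or $t$.
\end{lemma}
\proofstart
Let $x_0=V_R-\lambda$ and $F(x,t)=\int_{-\infty}^xp$. For $x<x_0$ we have
$\partial_tF=\partial_{xx}F+x\partial_xF$. The distribution function $F_0$ of a
standard Gaussian variable conditioned to lie below $x_0$ is a stationary solution,
and $F\le1=F_0$ at $x_0$. By Kato's inequality,
$e^t\int_{-\infty}^{x_0}(F-F_0)_+$ is nonincreasing. At time $t_0$ it is at most
$C(t_0):=e^{t_0}\int_{-\infty}^{V_R}F(x,t_0)\,dx$. It remains to note that
\[
LA\le-\int\min(x,x_0)\,p\,dx=\int_{-\infty}^{x_0}F\,dx-x_0,\qquad
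\int_{-\infty}^{x_0}F_0\,dx-x_0=\frac1{R(x_0)} .
\]
\qed

\section{Long time behavior: the two thresholds}

\subsection{A criterion for convergence toward the lower steady state}

\begin{proposition}\label{prop:crit}
Let $c>0$ and $0<b<b_e$. If a solution satisfies $m^*<\min(\lambda_+,c)$, then there
are $C,\kappa>0$ such that
\begin{equation}\label{expconv}
|N(t)-f(\lambda_-)|+\|\rho(\cdot,t)-\rho_{\lambda_-}\|_{L^1}\le Ce^{-\kappa t},
\qquad t\ge0 .
\end{equation}
\end{proposition}
\proofstart
Corollary \ref{cor:comp} gives $m^*\le bf(m^*)$ and $m_*\ge bf(m_*)$, that is,
$\cB(m^*)\le b\le\cB(m_*)$. By Lemma \ref{lem:steady}, $m^*\le\lambda_-\le m_*$. Hence
$m\to\lambda_-<c$.

\emph{Step 1: exponential convergence of $m$ and $A$.} In case (a), with
$\phi=\pm(p-p_\lambda)$ and $\xi=c-\lambda$,
\begin{equation}\label{Eform}
\cE_\lambda^\pm=\int_0^\infty\Big(\int_{\xi-r}^{\xi+r}\phi\Big)_+dr
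+2\int(x-\xi)_+\,\phi_+(x)\,dx .
\end{equation}
For $\phi$ of mass zero, this expression is subadditive in $\phi$, bounded by
$3\int|x-\xi||\phi|$, and Lipschitz in $\xi$ with constant $3\|\phi\|_{L^1}$. Thus
$\cE^\pm_\lambda(t)$ is locally Lipschitz in $\lambda$, uniformly in $t$. Let
\[
\eps(t)=\sup_{s\ge t}|m(s)-\lambda_-|,\qquad
\delta(t)=\cE^+_{\lambda_-}(t)+\cE^-_{\lambda_-}(t),
\]
and, using \eqref{gain}, fix $\theta\in(bf'(\lambda_-),1)$. We apply Theorem
\ref{th:comp} and \eqref{Abound} at the levels $\lambda_-\pm\eps(t)$. For $t$ large
and $s\ge t$,
\[
\delta(s)\le e^{-(s-t)}\delta(t)+C\eps(t),\qquad
|bA(s)-\lambda_-|\le\theta\eps(t)+Ce^{-(s-t)}\big(\delta(t)+\eps(t)\big).
\]
By \eqref{loop}, for every $T>0$,
\begin{align*}
\eps(t+T+D)&\le(\theta+Ce^{-T})\,\eps(t)+Ce^{-T}\delta(t)+|e_0|e^{-t},\\
\delta(t+T+D)&\le C\eps(t)+e^{-T}\delta(t).
\end{align*}
The spectral radius of the matrix of this system tends to $\theta<1$ as
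$T\to\infty$. Hence $\eps$ and $\delta$ decay exponentially, and so does
$A-f(\lambda_-)$ by \eqref{Abound}.

\emph{Step 2: $N$ is bounded.} Let $x_F=V_F-\lambda_-$. For large times, $p$ is a
nonnegative subsolution of $\partial_tp=\partial_{xx}p+\partial_x(xp)$ in
$x>x_F-\ell$, with mass at most one. It is therefore bounded in $x\ge x_F-\ell/2$.
Given a small $\eta>0$, it eventually vanishes for $x\ge x_F+\eta$. Comparison with
the Dirichlet problem on $[x_F-\ell/2,x_F+\eta]$ then gives $p\le C(x_F+\eta-x)$ on
this interval for large times, with $C$ independent of $\eta$. Consequently
$\rho\le C\eta$ on $[V_F-\eta,V_F]$ for $t\ge t_\eta$.

Take $t\ge t_\eta+1$ and $K=1/\eta+b\max_{[-D,t]}N$. After parabolic rescaling of
$[V_F-1/K,V_F]\times[t-1/K^2,t]$ to unit size, Equation \eqref{nnlif} has
coefficients bounded independently of $\eta$ and $t$. The boundary gradient estimate
gives $N(t)\le C\eta K$. Choosing $\eta$ with $C\eta b\le1/2$, we see that $N$ is
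bounded.

\emph{Step 3: conclusion.} Now $\mu$ is bounded, so the boundary estimates show that
$N$ is uniformly H\"older continuous on $[1,\infty)$, with some exponent $\alpha$.
Integrating $A'+A=N$ over $[t,t+h]$, with $h\le1$, yields
\[
|N(t)-f(\lambda_-)|\le Ch^\alpha+\frac3h\sup_{s\ge t}|A(s)-f(\lambda_-)| .
\]
Optimizing in $h$, we find that $N$ converges exponentially. Finally, the
Ornstein--Uhlenbeck semigroup $S_\tau$ satisfies
$\|S_\tau(\delta_x-\delta_{x'})\|_{L^1}\le C|x-x'|e^{-\tau}(1+\tau^{-1/2})$.
Duhamel's formula for \eqref{p} thus gives
\[
\|p(t)-p_{\lambda_-}\|_{L^1}\le Ce^{-t}+C\int_0^te^{-\tau}(1+\tau^{-1/2})
\big(|N-f(\lambda_-)|+|m-\lambda_-|\big)(t-\tau)\,d\tau .
\]
Returning to the variable $v$ costs $C|m(t)-\lambda_-|$, and \eqref{expconv} follows.
\qed

\subsection{Global convergence for $b\le V_F-V_R$}

\begin{theorem}[Global convergence]\label{th:conv}
Let $V_R\ge1$, $0<b\le V_F-V_R$ and $D>0$. Then every solution converges
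exponentially to the unique steady state, in the sense of \eqref{expconv}.
\end{theorem}
\proofstart
For $\lambda\ge V_R$, \eqref{mills} gives
$1/R(V_R-\lambda)\le\lambda-V_R+0.8\le\lambda-0.2$. Since $k\le1$, Lemma
\ref{lem:upper} and \eqref{loop} show that, for such $\lambda$,
\[
m\le\lambda\ \text{ on }[t_0,t]\quad\Longrightarrow\quad
m(t+D)\le\lambda-0.2+\big(C(t_0)+|e_0|\big)e^{-t}.
\]
We first take $t_0=0$ and $\lambda=\max(V_R,\max_{[0,t]}m)$. The running maximum of
$m$ cannot increase beyond this value once $t$ is large, so $m$ is bounded. We then
take $\lambda=\max(V_R,m^*)+0.1$ and $t_0$ large, and get $m^*<V_R<c$. Proposition
\ref{prop:crit} applies.
\qed

\subsection{Bistability for intermediate connectivities}

The next result shows that the bound on $b$ in Theorem \ref{th:conv} is optimal for
each delay.

\begin{theorem}[Bistability]\label{th:bistable}
Let $b>V_F-V_R$ and $D>0$.
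\begin{enumerate}
\item A solution runs away whenever
$\displaystyle b\int_{-D}^0e^sN^0(s)\,ds>
\max\Big(\frac{kV_F}{k-1},\,-k\bar v(0)\Big)$.
\item If \eqref{H} holds and $b<b_e$, there is $\delta_0>0$, independent of $D$, such
that \eqref{expconv} holds whenever
\[
\|N^0-f(\lambda_-)\|_{L^\infty}+\int(1+|v|)\,|\rho^0-\rho_{\lambda_-}|\,dv\le\delta_0 .
\]
\end{enumerate}
\end{theorem}
\proofstart
In the first point, the left-hand side is $m(D)$, so $e_0=m(D)+k\bar v(0)\ge0$. By
\eqref{loop}, $m(t+D)\ge k(m(t)-V_F)$. Since $m(D)$ exceeds the fixed point of this
affine map, $m(nD)\to\infty$.

For the second point we choose $m(0)=\lambda_-$ and work at the level $\lambda_e$,
which is smaller than $c$ by Lemma \ref{lem:explicit}. For the stationary solution
$\rho_{\lambda_-}$, the quantity $\cE^-_{\lambda_e}$ is constant in time, so it
vanishes by Theorem \ref{th:comp}. For our solution, \eqref{Eform} therefore gives
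$\cE^-_{\lambda_e}(0)\le C\delta_0$. Also $|m-\lambda_-|\le b\delta_0$ on $[0,D]$ and
$|e_0|\le C\delta_0$. These constants depend only on $V_R$, $V_F$ and $b$. If
$m\le\lambda_e$ on $[0,t]$, then Theorem \ref{th:comp}, \eqref{Abound} and
\eqref{loop} give
\[
m(t+D)\le bf(\lambda_e)+C\delta_0=\frac b{b_e}\lambda_e+C\delta_0\le\lambda_e
\]
for $\delta_0$ small. By induction on intervals of length $D$, $m\le\lambda_e$ at all
times, and Proposition \ref{prop:crit} applies.
\qed

\begin{remark}
By \eqref{gain} and the criterion of \cite[Theorem 1.4]{CCR}, according to which a
steady state with $bf'>1$ is linearly unstable, the higher steady state is linearly
unstable for every delay.
\end{remark}

\subsection{Growth of the activity in the absence of steady states}

\begin{theorem}[All solutions run away]\label{th:runaway}
Under \eqref{H}, if $b>b_e$ and $D>0$, every solution runs away, and hence satisfies
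\eqref{growth}. For arbitrary $V_R<V_F$, the same holds if $b$ exceeds a constant that
depends only on $V_R$ and $V_F$.
\end{theorem}
\proofstart
Suppose that $m$ is bounded. Under \eqref{H}, we claim that
$m_*\ge(b/b_e)\lambda$ whenever $m\ge\lambda\ge0$ for large times. For $\lambda\le c$
this follows from Corollary \ref{cor:comp} and $f(\lambda)\ge\lambda/b_e$. For
$\lambda\ge c$ it follows from \eqref{caseb} and Lemma \ref{lem:explicit}. Since
$m\ge0$, we also have $m_*\ge bf(0)>0$. Letting $\lambda\uparrow m_*$ gives
$b\le b_e$, which proves the first statement.

In general, we apply Corollary \ref{cor:comp} with $\lambda=0$. We use case (a) if
$c\ge0$, case (b) with $z=0$ if $c<0<V_F$, and case (b) with $z$ close to $V_F$ if
$V_F\le0$. In the last two cases $\Omega<1$, by \eqref{Om0} and \eqref{psibound}.
Thus $m_*\ge c_0k$, where $c_0>0$ depends only on $V_R$ and $V_F$. But \eqref{loop}
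gives $m^*\ge k(m^*-V_F)$, so $m^*\le kV_F/(k-1)$. These bounds are incompatible for
large $k$.
\qed

\section{Convergence toward the plateau distribution}

In this section $V_R<V_F$ are arbitrary. We use the description of a single neuron by
\begin{equation}\label{sde}
X_t=X_0+\int_0^t(\mu(s)-X_s)\,ds+\sqrt2\,W_t-LM_t,
\end{equation}
where $W$ is a Brownian motion, $X_0$ has density $\rho^0$, and $M_t$ counts the
spikes \cite{DIRT,DIRT2}. Then $X_t$ has density $\rho(\cdot,t)$ and
$\E M_t=\int_0^tN$. Indeed, Duhamel's formula for \eqref{nnlif} with the Dirichlet
Green function, integrated in $v$, shows that $\int_0^tN$ solves the renewal equation
of $\E M_t$. The same formula then identifies the law of $X_t$. As in \cite{DIRT2}, we
use the continuous process $Z=X+LM$. The spikes occur when $Z$ first reaches the
levels $V_F,V_F+L,V_F+2L,\dots$

On the circle $\T=\R/L\Z$, the voltage has no jumps. Its density is
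\[
u(v,t)=\sum_{j\in\Z}\rho(v+jL,t),
\]
and we write $\underline u=\liminf_{t\to\infty}\min_\T u$ and
$\overline u=\limsup_{t\to\infty}\max_\T u$.

\subsection{Estimates on the circle}

The first estimate holds whatever the input is.

\begin{lemma}\label{lem:lower}
There is a finite $k_0(L)$, depending only on $L$, such that
$L\underline u\ge1/k_0(L)$. One can take $k_0(L)<1.95$ for $L\le1$, and
$k_0(L)\to1$ as $L\to0$.
\end{lemma}
\proofstart
Let $\vartheta>0$ and $h=\vartheta^2L^2/2$. We condition on $X_{t-h}=x_0$, shift the
interval $[t-h,t]$ to $[0,h]$, and count the spikes from the new origin. For a
continuous path $\zeta$, let
\[
\Gamma(\zeta)_s=\zeta_s-\Big(\max_{[0,s]}\zeta-V_F\Big)_+
=\min\Big\{\zeta_s,\ V_F+\min_{r\le s}(\zeta_s-\zeta_r)\Big\}.
\]
Then $0\le\Gamma(Z)-X\le L$. Since $\Gamma$ is Lipschitz, there is a deterministic
path with $\zeta_s=x_0+\int_0^s(\mu+\ell-\Gamma(\zeta))$. The process $Y=Z-\zeta$
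starts from zero and satisfies
\[
dY=B\,ds+\sqrt2\,dW,\qquad B=\Gamma(\zeta)-\ell-X,\qquad
|B_s|\le\ell+\max_{r\le s}|Y_s-Y_r| .
\]
The drift $B$ is a nonanticipating functional of $Y$. By Girsanov's theorem
\cite[Chapter 7]{LS}, the law of $Y$ has density $e^\Xi$ with respect to the law $Q$
of $\sqrt2\,W$, where $\Xi=\frac12\int_0^hB\,dY-\frac14\int_0^hB^2ds$.

Under $Q$, conditionally on $Y_h=Ly$, we have $Y_{hs}=L(ys+\vartheta\beta_s)$ for
$0\le s\le1$, where $\beta$ is a standard Brownian bridge. The drift of $Y$ at time
$hs$ is $(Y_h-Y_{hs})/(h-hs)$. The increments of $\beta$ are invariant in law under
cyclic shifts of time, and $\E\max|\beta|^2=\pi^2/12$ by Kolmogorov's formula. Hence
the conditional $L^2$ norms of $B_{hs}$ and of this drift are at most $LF(s)$ and
$LG(s)/h$, where
\[
F(s)=\frac12+\frac{\pi\vartheta}{\sqrt{12}}+|y|s,\qquad
G(s)^2=y^2+\frac{\vartheta^2s}{1-s}.
\]
It follows that
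\[
-\E_Q[\,\Xi\mid Y_h=Ly\,]\le S(y):=\frac{L^2}2\int_0^1FG\,ds
+\frac{\vartheta^2L^4}8\int_0^1F^2ds .
\]
Since $X_h\equiv\zeta_h+Y_h$ modulo $L$, Jensen's inequality gives
\begin{equation}\label{ulow}
L\underline u\ge\inf_{\theta\in\R}\ \sum_{y\in\theta+\Z}
\frac1{\vartheta\sqrt{2\pi}}\exp\Big(-\frac{y^2}{2\vartheta^2}-S(y)\Big)>0 .
\end{equation}
The right-hand side tends to $1$ if we let first $L\to0$ and then
$\vartheta\to\infty$.

For $L\le1$ we take $\vartheta=0.4$, so that $F\le0.863+|y|s$. We use
$\frac12FG\le0.09\,F^2/\sqrt{1-s}+0.7\,G^2\sqrt{1-s}$ and
\begin{gather*}
\int_0^1\frac{F^2}{\sqrt{1-s}}\,ds\le1.49+2.302|y|+\frac{16}{15}y^2,\qquad
\int_0^1G^2\sqrt{1-s}\,ds=\frac23y^2+\frac{0.64}3,\\
\int_0^1F^2ds\le0.745+0.863|y|+\frac{y^2}3 .
\end{gather*}
With $|y|\le y^2+1/4$, this gives
$S(y)\le0.2985+0.225|y|+0.57y^2\le0.355+0.8y^2$. Each term of \eqref{ulow} is thus at
least $0.699\,e^{-3.93y^2}$. A periodized Gaussian is smallest at the half period, so
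$L\underline u\ge2\cdot0.699\,e^{-3.93/4}>0.52>1/1.95$.
\qed

\emph{In the next four lemmas we assume that $k>k_0(L)$, so that $b\underline u>1$,
and that the solution runs away.} The growing activity could still be confined to
bursts separated by quiet intervals. We now exclude this.

\begin{lemma}[No quiet intervals]\label{lem:nogap}
For $0<h\le1\le t$,
\begin{equation}\label{below}
\big\|(V_R-X_t)_+\big\|_{L^2(\PP)}\le\frac C{\Phi(t)-\Phi(t-h)}+C\sqrt h .
\end{equation}
Moreover, $\nu$ gives positive mass to every interval, and
$\|(V_R-X_t)_+\|_{L^2(\PP)}\to0$ as $t\to\infty$.
\end{lemma}
\proofstart
While $X<V_R$, there is no spike and the drift is at least $\mu-|V_R|$. We integrate
\eqref{sde} from the last time in $[t-h,t]$ at which $X\ge V_R$, or from $t-h$ if
there is none, and find
\[
V_R-X_t\le\big(V_R-X_{t-h}-\Phi(t)+\Phi(t-h)\big)_++h|V_R|
+\sqrt2\,\osc_{[t-h,t]}W .
\]
The inequality $(y-\Delta)_+\le y^2/\Delta$ and the bound on the fourth moment give
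\eqref{below}.

Suppose that $\nu$ vanishes on some interval. By \eqref{nu} and $\nu\ne0$, there is
$s>0$ such that $\nu([s,s+h])=0$ and $\nu([s-h,s])>0$ for all small $h$. Let
$s_n=s+nD$. By \eqref{nu} and \eqref{below}, $(V_R-X_{s_n})_+\to0$ in $L^2(\PP)$. Fix a
small $h$. By \eqref{nu} again, the sequence $a_n=\Phi(s_n+h)-\Phi(s_n)$ is bounded.
During $[s_n,s_n+h]$ the process $Z$ increases by at least
\[
S_n=a_n-h|V_F|+\sqrt2\,(W_{s_n+h}-W_{s_n}),
\]
which is independent of $X_{s_n}$. Consider the points of $V_F+L\Z$ in the interval
$(X_{s_n}+h,X_{s_n}+S_n]$. Given $S_n$, their expected number is at least
$(S_n-h)_+\min_\T u(\cdot,s_n)$. If $X_{s_n}\ge V_R-h$, they all lie at or above $V_F$,
and each of them produces a spike. The complementary event contributes $o(1)$ to the
expectation. Since $a_{n+1}=b\,\E(M_{s_n+h}-M_{s_n})$, we obtain
\[
a_{n+1}\ge b\underline u\ \E(S_n-h)_+-o(1).
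\]
Because $b\underline u>1$, the function
$x\mapsto b\underline u\,\E(x+\sqrt2\,W_1)_+-x$ has a positive minimum $\delta$ on
$\R$. By Brownian scaling,
\[
a_{n+1}\ge a_n+\delta\sqrt h-(1+|V_F|)h-o(1).
\]
For small $h$ this contradicts the boundedness of $a_n$. Thus $\nu$ charges every
interval. Then $\Phi(t)-\Phi(t-h)\to\infty$ for each $h$, by \eqref{nu}, and
\eqref{below} gives the last statement.
\qed

Let $\chi$ be the $L$-periodic sawtooth function with $\chi(v)=v-c$ on $(V_R,V_F]$,
and let $U(\theta,t)=u(\theta+\Phi(t),t)$. The source and the sink cancel on $\T$, so
\begin{equation}\label{eqU}
\partial_tU=\partial_{\theta\theta}U+c\,\partial_\theta U
+\partial_\theta\big(\chi(\theta+\Phi(t))\,U+J\big),
\end{equation}
where $J$ is the periodization of $(v-c-\chi(v))\rho$, evaluated at $\theta+\Phi(t)$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{J}
\|J\|_{L^1}\le d(t),\qquad \|J\|_{L^2}\le d(t)\|U\|_{L^\infty}^{1/2},\qquad
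\text{where}\quad d(t)^2=\E\big[(V_F-X_t)^2\one_{X_t\le V_R}\big].
\end{equation}

\begin{lemma}\label{lem:reg}
The function $U$ is bounded and uniformly H\"older continuous on
$\T\times[1,\infty)$, and
\begin{equation}\label{dbound}
d(t)\le C\|(V_R-X_t)_+\|_{L^2(\PP)}^{1/3}\longrightarrow0 .
\end{equation}
The number $\overline u$ is bounded in terms of $L$ only, and
\begin{equation}\label{ubounds}
\max\Big(\overline u-\frac1L,\ \frac1L-\underline u\Big)\le\frac{L^2}8\,\overline u .
\end{equation}
\end{lemma}
\proofstart
The flux $\chi U+J$ has $L^2$ norm at most $(\ell+d)\|U\|_{L^\infty}^{1/2}$, and $d$ is
bounded. Duhamel's formula for \eqref{eqU} and \eqref{heat1} give
$\sup_{[0,t]}\|U\|_{L^\infty}\le C+C\sup_{[0,t]}\|U\|_{L^\infty}^{1/2}$. Hence $U$ is
bounded, the flux is bounded in $L^2(\T)$, and the H\"older continuity follows from
the same formula. For $0<\eta<L$ we now have
\[
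\PP(X_t\le V_R)\le C\eta+\eta^{-2}\,\E(V_R-X_t)_+^2 ,
\]
and optimizing in $\eta$ gives \eqref{dbound}. Letting $t\to\infty$ in Duhamel's
formula, we get $\overline u\le1/L+C(L)\sqrt{\overline u}$. If instead we bound
$\chi U$ in $L^\infty$, using $|\chi|\le L/2$ and the identity in \eqref{heat1}, we
get \eqref{ubounds}.
\qed

\subsection{Sub-solutions and control over the firing rate}

For a large input one expects $N\approx\mu\,u(V_F,\cdot)$. We prove one of the two
inequalities, in a form that needs no regularity of $\mu$. From now on, $\eps(t)$
denotes functions of the form $Ce^{-\kappa t}$, where $C,\kappa>0$ may change from one
line to the next.

\begin{lemma}\label{lem:layer}
For large $t$ we have $1/\mu(t)+d(t)\le\eps(t)$, and
\begin{equation}\label{layer}
N(t)\ge\big(1-\eps(t)\big)\,u(V_F,t)\,
\min\big\{\mu(s):\ 0\le\Phi(t)-\Phi(s)\le\eps(t)\big\}.
\end{equation}
\end{lemma}
\proofstart
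\emph{Step 1: $\rho$ is close to $u$ below the threshold.} Fix $t$ and a small
$\eta>0$. For $t-\eta^2\le s\le t$, set $y=e^{s-t}v+\int_s^te^{r-t}\mu(r)\,dr$ and
$\tilde\rho(y,s)=e^{t-s}\rho(v,s)$. Then
$\partial_s\tilde\rho=e^{2(s-t)}\partial_{yy}\tilde\rho$ in the region $v<V_R$. Since
$\mu\ge0$, this region contains $\{y<V_R-\eta/2\}$. We apply the local
$L^1$--$L^\infty$ estimate on the disjoint cylinders of radius $\eta/2$ centered at
the points $V_R-\eta-jL$, $j\ge0$. Summing over $j$,
\begin{equation}\label{rhou}
0\le u(V_F-\eta,t)-\rho(V_F-\eta,t)\le\frac C\eta\,\sup_{[t-1,t]}d^2 .
\end{equation}

\emph{Step 2: $N\to\infty$.} In the variable $x=V_F-v\in(0,\eta)$ we have
$\cP\rho=\rho\ge0$, where
\[
\cP=\partial_t-\partial_{xx}-(\mu-V_F+x)\,\partial_x .
\]
By \eqref{rhou}, $\rho\ge\underline u/2$ at $x=\eta$ after some time $t_\eta$. Let $q$
solve $\partial_tq=\partial_{xx}q-|V_F|\partial_xq$, with $q=0$ at $x=0$ and at
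$t=t_\eta$, and $q=\underline u/2$ at $x=\eta$. It is nondecreasing in $x$, so
$\cP q\le0$ and $q\le\rho$. Since $q$ converges in $C^1$ to its stationary profile,
$\liminf N\ge e^{-|V_F|\eta}\underline u/(2\eta)$. As $\eta$ is arbitrary,
$N(t)\to\infty$.

\emph{Step 3: the quantitative bound.} Let
$\Lambda=\Lambda(t)=\inf_{s\ge t-3}\mu(s)$, which tends to infinity. By \eqref{below}
with $h=\Lambda^{-2/3}$ and \eqref{dbound}, we have $d\le C\Lambda^{-1/9}$ on
$[t-2,\infty)$. Put $\eta=\Lambda^{-1/9}$, and define $t_0\in[t-1,t]$ by
$\Phi(t)-\Phi(t_0)=4\eta$. By \eqref{rhou} and the H\"older continuity of $U$, there is
$\alpha>0$ such that
\[
\rho_0:=\min_{s\in[t_0,t]}\rho(V_F-\eta,s)\ge u(V_F,t)-C\Lambda^{-\alpha}.
\]
Let $\mu_0=\min_{[t_0,t]}\mu-|V_F|$. On $[0,\eta]\times[t_0,t]$ we consider
\[
q=\rho_0\,\phi\,(1-\zeta),\qquad \phi(x)=1-e^{-\mu_0x},\qquad
\zeta(x,s)=\exp\Big(\sqrt\Lambda\,\Big[\eta-x-\frac{\Phi(s)-\Phi(t_0)}2\Big]\Big).
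\]
We have $\cP\phi\le0$ and, for large $\Lambda$,
$\cP\zeta=\sqrt\Lambda\,(\mu/2-V_F+x-\sqrt\Lambda)\,\zeta\ge0$. Wherever $\zeta<1$,
\[
\cP q=\rho_0\big[(1-\zeta)\cP\phi-\phi\,\cP\zeta+2\phi'\partial_x\zeta\big]\le0 .
\]
Moreover $q\le0$ at $s=t_0$, $q=0$ at $x=0$, and $q\le\rho_0$ at $x=\eta$. Hence
$q_+\le\rho$. Comparing the slopes at $x=0$ and $s=t$,
\[
N(t)\ge\rho_0\mu_0\big(1-e^{-\eta\sqrt\Lambda}\big)
\ge(1-C\Lambda^{-\alpha})\,u(V_F,t)\min_{[t_0,t]}\mu .
\]
In particular, if $1<\sigma<b\underline u$, then $\Lambda(t+D+3)\ge\sigma\Lambda(t)$ for
large $t$. Thus $\Lambda$ grows exponentially, and its negative powers are bounded by
functions $\eps(t)$.
\qed

\subsection{Equidistribution of the phase}

The sawtooth in \eqref{eqU} oscillates faster and faster in time. We bound its
average in terms of the asymptotic modulus of continuity of $U$,
\[
\varpi(r)=\limsup_{t\to\infty}\ \max_{|\theta-\theta'|\le r}|U(\theta,t)-U(\theta',t)| .
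\]

\begin{lemma}\label{lem:equi}
Let $1<\sigma<b\underline u$. Every weak-$*$ limit point $B\in L^\infty(\T\times\R)$ of
the sequence $\chi(\theta+\Phi(t+nD))$ satisfies
\[
\|B\|_{L^\infty}\le\beta:=\frac L{8\underline u}\sum_{j\ge1}\varpi(L\sigma^{-j})<\infty .
\]
\end{lemma}
\proofstart
The series converges by Lemma \ref{lem:reg}. For large times we use the phase
$y=\Phi(t)$ as independent variable, and we regard $\mu$ and $\eps$ as functions of
$y$. We define
\[
T(y)=\Phi(t+D),\qquad G(y)=b\,u(V_F,t)=b\,U(V_F-y,t).
\]
The map $T$ is increasing. The function $G$ is bounded and uniformly H\"older
continuous, and $\liminf G>\sigma$. Estimate \eqref{layer} reads
\begin{equation}\label{layer2}
\mu(T(y))\ge(1-\eps)\,G(y)\min_{[y-\eps,y]}\mu .
\end{equation}

\emph{Step 1: $T$ is close to an expanding map.} A phase interval of length $L$ lasts
a time $O(\eps)$. On such an interval we can therefore freeze the time in $U$, with an
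error $O(\eps)$. By \eqref{J},
\[
\bar v=c+\int_\T\chi(\theta+y)U(\theta)\,d\theta+O(\eps),\qquad\text{and}\qquad
\frac d{dy}\int_\T\chi(\theta+y)U(\theta)\,d\theta=1-LU(V_F-y).
\]
Inserting this in \eqref{phase} gives $T(y)-T(y')=\int_{y'}^yG+O(\eps)$ for
$|y-y'|\le L$. Let $\tilde T$ coincide with $T$ at the large multiples of $L$, and let
$\tilde T'$ be a constant multiple of $G$ between consecutive ones. We extend
$\tilde T$ to the rest of $\R$ with slope $\sigma$. Then $\tilde T'\ge\sigma$ and, for
large $y$,
\begin{equation}\label{Ttilde}
\tilde T=T+O(\eps),\qquad \tilde T'=(1+O(\eps))\,G .
\end{equation}

\emph{Step 2: shadowing.} Let $I$ be a compact interval of large times. For $t\in I$,
set
\[
y_n(t)=\Phi(t+nD),\qquad \xi_n(t)=\tilde T^{-n}(y_n(t)).
\]
We write $\eps_j$ for $\eps(\min I+jD)$. By \eqref{Ttilde},
$|\tilde T^{-1}y_{j+1}-y_j|\le\eps_j$. Since $\tilde T^{-1}$ is a contraction, summing
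a geometric series gives $|\tilde T^j\xi_n-y_j|\le\eps_j$ for $j\le n$. For the same
reason $\xi_n$ converges uniformly to a function $\xi$, and
\begin{equation}\label{shadow}
|\tilde T^n\xi(t)-y_n(t)|\le\eps_n .
\end{equation}

\emph{Step 3: absolute continuity.} Fix $t$ and $n$, and let $y_n^*=y_n$. For
$j=n-1,\dots,0$, let $\hat y_j=T^{-1}(y_{j+1}^*)$, and let $y_j^*$ be a point where the
minimum in \eqref{layer2} is attained for $y=\hat y_j$. By \eqref{Ttilde},
$|\hat y_j-y_j|\le\sigma^{-1}|y^*_{j+1}-y_{j+1}|+\eps_j$. By downward induction,
$\hat y_j$ and $y_j^*$ stay within $O(\eps_j)$ of $y_j$. The H\"older continuity of $G$
and \eqref{Ttilde} give $G(\hat y_j)=(1+O(\eps_j))\tilde T'(\tilde T^j\xi_n)$.
Multiplying the inequalities \eqref{layer2}, we obtain, for almost every $t\in I$,
\[
\xi_n'(t)=\frac{\mu(y_n)}{\prod_{j<n}\tilde T'(\tilde T^j\xi_n)}
\ge\mu(y_0^*)\prod_{j<n}(1-\eps_j)\ge c_1>0,
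\]
with $c_1$ independent of $n$. Hence $\xi(t)-\xi(s)\ge c_1(t-s)$ for $s<t$.
Consequently, for $0\le\phi\in L^1(I)$, the image of $\phi(t)\,dt$ under $\xi$ has a
density $\varphi\in L^1(\R)$, of the same mass.

\emph{Step 4: distortion.} Consider the cells $\tilde T^{-n}([iL,(i+1)L])$, $i\in\Z$,
that meet $\xi(I)$. Let $\Delta_n$ be the largest oscillation of $\log(\tilde T^n)'$ on
one of them. The image of a cell under $\tilde T^{n-j}$ has length at most
$L\sigma^{-j}$. On this image, the oscillation of $\log G$ is at most
$C\sigma^{-\alpha j}$ for some $\alpha>0$, and for fixed $j$ its upper limit as
$n\to\infty$ is at most $\varpi(L\sigma^{-j})/\underline u$. By \eqref{Ttilde} and
dominated convergence,
\[
\frac L8\limsup_{n\to\infty}\Delta_n\le\beta+\eps_0 .
\]
Let a probability density on an interval of length $L$ have a logarithm with
oscillation at most $\Delta$, and let $x$ be the mean of $\chi(\theta+\cdot)$ for this
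density. Then $(\chi-x)_+$ and $(x-\chi)_+$ have the same mean, so
$(\ell+|x|)^2\le e^\Delta(\ell-|x|)^2$. This means that
$|x|\le\ell\tanh(\Delta/4)\le L\Delta/8$. Therefore the average of
$\chi(\theta+\tilde T^n\xi)$ over each cell is at most $L\Delta_n/8$ in absolute value.
The cells shrink to points, so $\varphi$ is a limit in $L^1$ of functions that are
constant on them. It follows that
\[
\limsup_{n\to\infty}\ \sup_\theta\Big|\int_I\phi(t)\,
\chi\big(\theta+\tilde T^n\xi(t)\big)\,dt\Big|\le(\beta+\eps_0)\|\phi\|_{L^1}.
\]
After integration against a continuous function of $\theta$, \eqref{shadow} allows us
to replace $\tilde T^n\xi$ by $y_n$. Translating $I$ and $\phi$ by a large multiple of
$D$ only relabels the sequence $y_n$, and makes $\eps_0$ as small as we wish. This
proves the lemma.
\qed

\subsection{Convergence of the density}

\begin{theorem}[Runaway solutions converge to the plateau]\label{th:plateau}
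There is a finite $k_*(L)>1$, depending only on $L=V_F-V_R$, with $k_*(L)\le1.95$ for
$L\le1$ and $k_*(L)\to1$ as $L\to0$, such that the following holds. If $b>k_*(L)L$ and
$D>0$, every solution that runs away satisfies
\begin{equation}\label{plateau}
N(t)\longrightarrow+\infty,\qquad
\Big\|\rho(\cdot,t)-\frac{\one_{[V_R,V_F]}}{V_F-V_R}\Big\|_{L^1}\longrightarrow0
\qquad\text{as }t\to+\infty .
\end{equation}
\end{theorem}
\proofstart
Let $k>k_0(L)$. By Lemma \ref{lem:layer}, $N\to\infty$. By Lemmas \ref{lem:reg} and
\ref{lem:equi}, every subsequence of $U(\cdot,\cdot+nD)$ has a further subsequence that
converges locally uniformly on $\T\times\R$ to a solution of
\[
\partial_tU_\infty=\partial_{\theta\theta}U_\infty+c\,\partial_\theta U_\infty
+\partial_\theta(BU_\infty),\qquad |B|\le\beta,\qquad 0\le U_\infty\le\overline u .
\]
Duhamel's formula from $t=-\infty$ and \eqref{heat2} give
$\varpi(r)\le\beta\,\overline u\,\min(L/2,2\sqrt{Lr})$. Inserting this in the definition
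of $\beta$, we find
\[
\beta\le\Theta\beta,\qquad\text{where}\quad
\Theta=\frac{L^2\,\overline u}{8\,\underline u}
\sum_{j\ge1}\min\Big(\frac12,\,2\sigma^{-j/2}\Big).
\]
If $\Theta<1$ for some $\sigma\in(1,b\underline u)$, then $\beta=0$ and $\varpi=0$. Hence
$u\to1/L$ uniformly. Since $\PP(X_t\le V_R)\to0$, this proves \eqref{plateau}.

It remains to see when $\Theta<1$. By Lemmas \ref{lem:lower} and \ref{lem:reg},
$\overline u$ and $1/\underline u$ are bounded in terms of $L$. So $\Theta<1$ can be
achieved as soon as $k$ exceeds a constant that depends only on $L$. As $L\to0$,
\eqref{ubounds} shows that $L\overline u$ and $L\underline u$ tend to $1$, so this
constant can be taken to tend to $1$. Finally, let $L\le1$ and $k>1.95$. By
\eqref{ubounds}, $L\overline u\le8/7$ and $L\underline u\ge6/7$. We may take
$\sigma=1.29^2<1.95\cdot6/7$, and then
\[
\Theta\le\frac18\cdot\frac43\,\Big(\frac52+\frac{2\cdot1.29^{-5}}{0.29}\Big)<\frac34 .
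\]
\qed

We can now state the main result for strongly excitatory networks.

\begin{theorem}[All solutions converge to the plateau]\label{th:main}
Let $D>0$. Every solution satisfies \eqref{growth} and \eqref{plateau} in each of the
following cases.
\begin{enumerate}
\item \eqref{H} holds, $V_F-V_R\le1$, and there is no steady state, that is, $b>b_e$.
\item \eqref{H} holds, $b>b_e$, and $V_R$ is large enough in terms of $V_F-V_R$.
\item $V_R<V_F$ are arbitrary, and $b$ exceeds a constant that depends only on $V_R$ and
$V_F$.
\end{enumerate}
\end{theorem}
\proofstart
Every solution runs away by Theorem \ref{th:runaway}. Under \eqref{H}, Lemma
\ref{lem:explicit} gives $b_e/L\ge R(c-1)>1.95$, and $R(c-1)\to\infty$ as $c\to\infty$.
Thus Theorem \ref{th:plateau} applies in the three cases.
\qed

\section{Synchronized solutions for weak noise}\label{sec:sync}

We now show that some restrictions on the parameters are needed. In this section we
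keep the coefficient $a$ in \eqref{nnlif}, so that the noise in \eqref{sde} is
$\sqrt{2a}\,W$. For small $a$, a volley of spikes can reproduce itself after each
delay, much as volleys propagate in synfire chains \cite{DGA}.

\begin{theorem}[Persistent volleys]\label{th:sync}
Let $V_R<V_F$, $V_F>0$ and $b>0$. Let $(j_n)_{n\ge0}$ be positive integers such that
\[
j_{n+1}=\Big\lceil\frac{bj_n-V_F}L\Big\rceil,\qquad
\delta:=\inf_{n}\operatorname{dist}(bj_n-V_F,L\Z)>0 .
\]
For every large $D$ there is $a_0>0$ with the following property. Let $\eta=D^{-2}$ and
$a<a_0$. If the inequalities
\begin{equation}\label{volley}
\Big|\int_{nD}^{nD+\eta}\mu\,dt-bj_n\Big|\le\eta,\qquad
\int_{nD+\eta}^{(n+1)D}\mu\,dt\le\eta,\qquad \int v^2\rho(v,nD)\,dv\le16\eta^2
\end{equation}
hold for $n=0$, which is a condition on the initial data, then they hold for all $n$.
\end{theorem}
\proofstart
Assume \eqref{volley} for some $n$, and move the time origin to $nD$. Below, the
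constants $C$ do not depend on $n$, $D$ or $a$, and $o(1)$ refers to $a\to0$, uniformly
in $n$. Let $\mathcal W=\sqrt{2a}\,\osc_{[0,D]}W$. Since $\mu\ge0$, we have
$\min(X_0,V_R,0)-\mathcal W\le X\le V_F$ on $[0,D]$. Thus \eqref{sde} gives
\begin{equation}\label{count}
|M_\eta-j_{n+1}|+(M_D-M_\eta)\le CD\,(1+|X_0|+\mathcal W).
\end{equation}
The variation of constants formula gives
\begin{equation}\label{rest}
X_t\le e^{-(t-\eta)}X_\eta+\eta+\mathcal W,\qquad \eta\le t\le D .
\end{equation}
Let $\delta_1=\min(\delta,V_F)/2$ and
$\mathcal G=\{|X_0|\le\delta_1,\ \mathcal W\le\eta\}$. On $\mathcal G$, both $Z_\eta$
and $\max_{[0,\eta]}Z$ are within $\delta_1+C\eta$ of $bj_n$. Hence $M_\eta=j_{n+1}$ and
$X_\eta\le V_F-\delta_1+C\eta$, and by \eqref{rest} there is no further spike. The
left-hand side of \eqref{count} therefore vanishes on $\mathcal G$. By Chebyshev's
inequality, its expectation is at most $CD\eta^2+o(1)$. This is smaller than $\eta/b$
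if $D$ is large and $a$ is small, which proves the first two inequalities for $n+1$.

If $\mathcal W\le\eta$, then \eqref{rest} shows that there is no spike after time $1$,
whatever $X_0$ is. Hence $|X_D|\le Ce^{-D}(1+|X_0|)+2\eta$ on this event. It follows
that $\|X_D\|_{L^2(\PP)}\le3\eta+o(1)$, which proves the third inequality.
\qed

A solution that satisfies \eqref{volley} for all $n$ converges neither to a steady
state nor to the plateau. For large $D$ and small $a$, this has three consequences.
\begin{enumerate}
\item If $V_R<0<V_F<b<L$, we can take $j_n\equiv1$. So (C3) is false without a
hypothesis on $V_R$.
\item If $V_R>0$ and $V_F<b<V_F+L$, we can again take $j_n\equiv1$. After normalization
\eqref{H} holds, and $L<b<b_e$ by Lemma \ref{lem:explicit}. So the alternative in (C2)
can fail, for a set of data with nonempty interior.
\item If $k\ge2$ is an integer, $V_F\notin L\Z$ and $j_0$ is large, then
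$j_n\to\infty$. The solution runs away without converging to the plateau. So the
constant $k_*(L)$ in Theorem \ref{th:plateau} must tend to infinity with $L$.
\end{enumerate}

\section{Conclusions and open problems}

It was known from \cite{CRSS} that a delay removes the blow-up of excitatory NNLIF
networks. We have described what takes its place. Under \eqref{H}, the dynamics are
organized by two thresholds that do not depend on the delay. Up to $b=V_F-V_R$ the
steady state attracts every solution. Between $V_F-V_R$ and $b_e$, an attracting state
of low activity coexists with solutions whose activity is multiplied by $b/(V_F-V_R)$
at each delay. Beyond $b_e$ only the latter remain, and for $V_F-V_R\le1$ they all
converge to the plateau distribution. When the noise is weak, persistent volleys are a
further possibility.

Several questions are not answered here. We have not classified all the solutions for
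$V_F-V_R<b\le b_e$, even when $V_R=1$ and $V_F=2$, and Section \ref{sec:sync} shows
that a general classification must go beyond (C2). We do not know whether (C1) holds
for all $V_R<V_F$, nor the best value of $k_*(L)$, and our proof gives no rate of
convergence to the plateau. It would also be interesting to extend the folding
argument to models with a refractory state or with two populations \cite{CS}.

\appendix

\section{Technical results}

\subsection{The Mills ratio}

The function $\gamma\mapsto1/R(-\gamma)$ is the hazard rate of the standard Gaussian
law. It is convex, and its derivative lies in $(0,1)$ \cite{Sa}. Since
$R(0)=\sqrt{\pi/2}$ and $R'(x)=1+xR(x)$, we have
\begin{equation}\label{mills}
\frac{1+0.79\,\gamma}{R(0)}\le\frac1{R(-\gamma)}\le\gamma+0.8,\qquad\gamma\ge0 .
\end{equation}
Next we estimate the function $\psi$ of \eqref{psi} and $\Omega=\int_0^lr\psi$. If
$\gamma=0$, then $-\psi'-r\psi$ is the constant $1/\int_0^le^{s^2/2}ds$. Integrating over
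$(0,l)$ gives
\begin{equation}\label{Om0}
\frac1{1-\Omega}=\frac1l\int_0^le^{s^2/2}ds\qquad(\gamma=0).
\end{equation}
For any $\gamma\ge0$, we bound $sr$ by $l^2/4$ in \eqref{psi}. Since $e^{s^2/2}$ is
increasing, and $s/(1-e^{-s})$ is $1$-Lipschitz and at least $1$, we get
\begin{equation}\label{psibound}
\psi(r)\le e^{l^2/4}\,\frac{\int_0^{l-r}e^{-\gamma s}ds}{\int_0^le^{-\gamma s}ds}
\le e^{l^2/4}\min\Big\{1,\ \Big(1-\frac rl\Big)(1+\gamma r)\Big\},\qquad0\le r\le l .
\end{equation}

\begin{lemma}\label{lem:explicit}
Assume \eqref{H}. Then $\lambda_e<c$ and $b_e/L\ge R(c-1)>1.95$. Moreover, for every
$\lambda\ge c$ there is a point $z$ as in case (b) such that
\[
\frac{1-\Omega}{R(-\gamma)}\ge\frac{L\lambda}{b_e}.
\]
\end{lemma}
\proofstart
Let
\[
\bar R(x)=\frac1L\int_{x-\ell}^{x+\ell}R
=\int_0^\infty e^{sx-s^2/2}\,\frac{\sinh\ell s}{\ell s}\,ds,
\]
so that $\cB(\lambda)=L\lambda\bar R(c-\lambda)$ and
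$\bar R(0)=R(0)\,\ell^{-1}\int_0^\ell e^{s^2/2}ds$. We set
\[
z_0=\max\Big(c,\,V_F-\frac12\Big)\ge\frac32,\qquad
k_1=z_0\max\Big\{\bar R(0),\ \Big(1+\frac{\ell^2}5\Big)R(0)\Big\}.
\]

\emph{Step 1: $k_1<b_e/L$.} Let $x=c-1\ge1/2$. By \eqref{H}, $z_0\le2x+1/2$. The power
series of $R$ gives
\[
R(x)/R(0)\ge1+0.79x+0.5x^2+0.26x^3+0.125x^4 .
\]
This polynomial exceeds $1.56$ at $1/2$, so $R(x)>1.95$. It is convex, and at $0.7$ it
has value larger than $1.917$ and slope in $(2,2.05)$. It thus exceeds $2x+1/2$ for
$x\ge1/2$, and $R(x)>z_0R(0)$. Since $\sinh(\ell s)/(\ell s)$ is increasing, the
quotient $\bar R/R$ is nondecreasing. Also
\[
\bar R(x)\ge R(x)+\frac{\ell^2}6R''(x)\ge\Big(1+\frac{\ell^2}6(1+x^2)\Big)R(x)
\ge\Big(1+\frac{\ell^2}5\Big)R(x).
\]
Therefore $b_e\ge\cB(1)=L\bar R(x)>Lk_1\ge\cB(c)$. As $c>1$, Lemma \ref{lem:steady} also
gives $\lambda_e<c$.

\emph{Step 2: we find $z$ with $(1-\Omega)/R(-\gamma)\ge\lambda/k_1$.} If
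$c\le\lambda\le z_0$, we take $z=\lambda$, and \eqref{Om0} gives
$\lambda R(0)/(1-\Omega)\le z_0\bar R(0)\le k_1$. If $\lambda\ge z_0$, we take $z=z_0$, so
that $l=\min(\ell,1/2)$. Let $\Omega_0=0.18\,l^2\le0.045$ and $\gamma'=\min(\gamma,8)$.
Integrating \eqref{psibound} gives $\Omega\le\Omega_0(1+\gamma'/4)$, and so
\[
1-\Omega\ge(1-\Omega_0)\Big(1-\frac{\gamma'}{80}\Big)
\ge\frac{1-\gamma'/80}{1+\ell^2/5}.
\]
On the other hand, by \eqref{mills} and $z_0\ge3/2$,
\[
\frac{\lambda R(-\gamma)}{z_0R(0)}\le\frac{1+2\gamma/3}{1+0.79\gamma}
\le1-\frac{\gamma'}{80}.
\]
The last inequality holds because the middle term is convex and decreasing, equals $1$
at $0$, and is less than $0.9$ at $8$. The two bounds give the result.
\qed

\subsection{The heat kernel of the circle}

Let $\cK_\tau$ be the kernel of $e^{\tau\partial_{\theta\theta}}$ on $\T$. The constant
drift in \eqref{eqU} only translates it. We have
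\begin{equation}\label{heat1}
\|\cK_\tau'\|_{L^2}\le C(L)\,\tau^{-3/4}e^{-\tau/C(L)},\qquad
\int_0^\infty\|\cK'_\tau\|_{L^1}\,d\tau=\frac L4 .
\end{equation}
Both follow from the Fourier series of $\cK_\tau$. For the identity, we use that
$\cK_\tau$ is even and decreasing on $[0,\ell]$, so that
\[
\|\cK_\tau'\|_{L^1}=2\big(\cK_\tau(0)-\cK_\tau(\ell)\big)
=\frac8L\sum_{j\ge1\text{ odd}}e^{-4\pi^2j^2\tau/L^2}.
\]
Moreover, for $r>0$,
\begin{equation}\label{heat2}
\int_0^\infty\|\cK_\tau'(\cdot+r)-\cK_\tau'\|_{L^1}\,d\tau
\le\min\Big(\frac L2,\ 2\sqrt{Lr}\Big).
\end{equation}
The first bound follows from \eqref{heat1}. For the second, comparison with the kernel
of the line gives $\|\cK'_\tau\|_{L^1}\le(\pi\tau)^{-1/2}$. We bound the integrand by
$2\|\cK_\tau'\|_{L^1}$ for $\tau\le Lr/4$, and by
$r\|\cK''_\tau\|_{L^1}\le r\|\cK'_{\tau/2}\|_{L^1}^2$ for $\tau\ge Lr/4$. With
\eqref{heat1}, the total is at most $(2+\sqrt2)\sqrt{Lr/\pi}<2\sqrt{Lr}$.

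\begin{thebibliography}{99}
\small

\bibitem{Bh} D. Bhattacharya, \emph{Global contraction and relaxation in inhibitory
noisy integrate-and-fire networks}, arXiv:2612.15302 (2026).

\bibitem{Br} N. Brunel, \emph{Dynamics of sparsely connected networks of excitatory and
inhibitory spiking neurons}, J. Comput. Neurosci., 8 (2000), pp. 183--208.

\bibitem{BH} N. Brunel and V. Hakim, \emph{Fast global oscillations in networks of
integrate-and-fire neurons with low firing rates}, Neural Comput., 11 (1999),
pp. 1621--1671.

\bibitem{CCR} M. J. C\'aceres, J. A. Ca\~nizo and A. Ramos-Lora, \emph{On the asymptotic
behavior of the NNLIF neuron model for general connectivity strength}, Comm. Math.
Phys., 406 (2025), 115; arXiv:2401.13534.

\bibitem{CCR2} M. J. C\'aceres, J. A. Ca\~nizo and A. Ramos-Lora, \emph{Sequence of
pseudoequilibria describes the long-time behavior of the nonlinear noisy leaky
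integrate-and-fire model with large delay}, arXiv:2403.00971 (2024).

\bibitem{CCP} M. J. C\'aceres, J. A. Carrillo and B. Perthame, \emph{Analysis of
nonlinear noisy integrate \& fire neuron models: blow-up and steady states}, J. Math.
Neurosci., 1 (2011), 7.

\bibitem{CRL} M. J. C\'aceres and A. Ramos-Lora, \emph{An understanding of the physical
solutions and the blow-up phenomenon for nonlinear noisy leaky integrate and fire
neuronal models}, Commun. Comput. Phys., 30 (2021); arXiv:2011.05860.

\bibitem{CRSS} M. J. C\'aceres, P. Roux, D. Salort and R. Schneider,
\emph{Global-in-time solutions and qualitative properties for the NNLIF neuron model
with synaptic delay}, Comm. Partial Differential Equations, 44 (2019), pp. 1358--1386;
arXiv:1806.01934.

\bibitem{CS} M. J. C\'aceres and R. Schneider, \emph{Analysis and numerical solver for
excitatory-inhibitory networks with delay and refractory periods}, ESAIM Math. Model.
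Numer. Anal., 52 (2018); arXiv:1705.02205.

\bibitem{CGGS} J. A. Carrillo, M. d. M. Gonz\'alez, M. P. Gualdani and M. E. Schonbek,
\emph{Classical solutions for a nonlinear Fokker--Planck equation arising in
computational neuroscience}, Comm. Partial Differential Equations, 38 (2013),
pp. 385--409.

\bibitem{CPSS} J. A. Carrillo, B. Perthame, D. Salort and D. Smets, \emph{Qualitative
properties of solutions for the noisy integrate and fire model in computational
neuroscience}, Nonlinearity, 28 (2015), pp. 3365--3388.

\bibitem{CR} J. A. Carrillo and P. Roux, \emph{Nonlinear partial differential equations
in neuroscience: from modeling to mathematical theory}, Math. Models Methods Appl.
Sci., 35 (2025), pp. 403--584.

\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e, \emph{Global
solvability of a networked integrate-and-fire model of McKean--Vlasov type}, Ann. Appl.
Probab., 25 (2015), pp. 2096--2133.

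\bibitem{DIRT2} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e, \emph{Particle
systems with a singular mean-field self-excitation. Application to neuronal networks},
Stochastic Process. Appl., 125 (2015), pp. 2451--2492.

\bibitem{DGA} M. Diesmann, M.-O. Gewaltig and A. Aertsen, \emph{Stable propagation of
synchronous spiking in cortical neural networks}, Nature, 402 (1999), pp. 529--533.

\bibitem{ES} G. A. Enciso and E. D. Sontag, \emph{Global attractivity, I/O monotone
small-gain theorems, and biological delay systems}, Discrete Contin. Dyn. Syst., 14
(2006), pp. 549--578.

\bibitem{IRSS} K. Ikeda, P. Roux, D. Salort and D. Smets, \emph{Theoretical study of the
emergence of periodic solutions for the inhibitory NNLIF neuron model with synaptic
delay}, Math. Neurosci. Appl., 2 (2022).

\bibitem{LY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for
piecewise monotonic transformations}, Trans. Amer. Math. Soc., 186 (1973),
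pp. 481--488.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations},
World Scientific, 1996.

\bibitem{LS} R. S. Liptser and A. N. Shiryaev, \emph{Statistics of Random Processes I},
2nd ed., Springer, 2001.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II},
Springer, 1976.

\bibitem{RiS} C. Rieutord and D. Salort, \emph{Asymptotic dynamics of inhibitory
networks for the NNLIF model in the large-delay limit}, arXiv:2606.17611 (2026).

\bibitem{RS} P. Roux and D. Salort, \emph{Towards a further understanding of the
dynamics in the excitatory NNLIF neuron model: blow-up and global existence}, Kinet.
Relat. Models, 14 (2021), pp. 819--846.

\bibitem{Sa} M. R. Sampford, \emph{Some inequalities on Mill's ratio and related
functions}, Ann. Math. Statist., 24 (1953), pp. 130--132.

\end{thebibliography}
\end{document}
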